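# A SHORT PROOF OF CONSISTENCY FOR HIGH-DIMENSIONAL $L_2$BOOSTING

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Bühlmann's theorem that $L_2$Boosting is consistent for linear models with $\ell_1$-bounded coefficients and almost exponentially many predictors. The argument follows the training error of the algorithm itself. Pythagoras' identity shows that the coefficients after $m$ iterations have $\ell_1$-norm of order at most $\sqrt m$, and this one bound controls both the excess training error and its distance from the prediction error. No result from greedy approximation theory is needed. The proof also weakens the assumptions: two moments of the errors and $\log p=o(n)$ suffice, and any number of iterations $m\to\infty$ with $m=o(\sqrt{n/\log p})$ is admissible.

**1. Introduction.** Boosting with the squared error loss, or $L_2$Boosting, builds a regression estimate by repeatedly fitting a simple procedure to the current residuals [8]. When each fit uses a single predictor, the method is the matching pursuit of Mallat and Zhang [13]. Bühlmann ([4], Theorem 1) proved that it is consistent in linear models whose dimension grows almost exponentially with the sample size, with no condition on the correlations between the predictors.

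His proof compares boosting with an auxiliary sequence that uses the selected variables but population inner products. A recursion bounds the discrepancy after $m$ steps by $(5/2)^m$ times a sampling error. A case distinction then shows that the auxiliary sequence either has a small remainder or is a weak greedy algorithm, to which Temlyakov's convergence theorem [14] applies. Bühlmann and van de Geer ([5], Theorem 12.2) give a fixed-design version that also builds on Temlyakov's analysis, and Werner and Ruckdeschel [15] adapt both proofs to a variant of the algorithm. Rates are available under sparse eigenvalue conditions [12] and for orthogonal or relaxed greedy algorithms [1, 10], but those results concern other assumptions or other estimators.

We prove the theorem here without an auxiliary sequence, an error recursion or a convergence theorem for greedy algorithms. Let $\gamma_k$ be the largest inner product between the $k$th residual vector and a normalized predictor. The $\gamma_k$ are square summable, so the coefficients have $\ell_1$-norm $O(\sqrt k)$. The excess training error is therefore $O(\gamma_k\sqrt k)$. It is nonincreasing, and it cannot stay large because $\sum_k 1/k$ diverges. The same $\ell_1$-bound converts training error into prediction error. The noise plays no role until this last step, and all step sizes are treated at once.

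The ingredients have earlier sources. The closest work is the analysis of boosting with general convex losses by Bickel, Ritov and Zakai [3] and its use by Bartlett and Traskin [2] for AdaBoost. They combine convexity with square-summable steps to bound the excess risk at a logarithmic rate. Our Lemma 1 is a least squares form of that idea, in which their recursion for the excess risk is replaced by a single summation. The use of square summability goes back to Jones [11], and the $\sqrt m$ growth of the $\ell_1$-norm also appears in Freund, Grigas and Mazumder [7]. Zhang and Yu [16] separate numerical convergence from uniform deviations for boosting with restricted steps, and our passage from training to prediction error is the one used for the Lasso by Greenshtein and Ritov [9]. What we add is the reduction of Bühlmann's theorem to these few inequalities, together with the wider range of validity that results.

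**2. The componentwise $L_2$Boosting algorithm.** The data are $(X_i,Y_i)\in\mathbb R^p\times\mathbb R$, $i=1,\ldots,n$. Write $g_j(x)=x^{(j)}$ for the $j$th predictor and $\mathbf Y=(Y_1,\ldots,Y_n)^T$. For $u,v\in\mathbb R^n$ put

$$\langle u,v\rangle_{(n)}=n^{-1}\sum_{i=1}^n u_iv_i,\qquad \|u\|_{(n)}^2=\langle u,u\rangle_{(n)}.$$

In these expressions a function of $x$ stands for the vector of its values at $X_1,\ldots,X_n$. Fix a step size $0<\nu\le1$.

$L_2$BOOSTING ALGORITHM.

*Step* 1 (*start*). Set $\hat F^{(0)}=0$ and $k=0$.

*Step* 2 (*fit and update*). Regress the residual vector $U_k=\mathbf Y-\hat F^{(k)}$ on each predictor separately, and select the best fit:

$$c_j=\frac{\langle U_k,g_j\rangle_{(n)}}{\|g_j\|_{(n)}^2},\qquad \hat{\mathcal S}\in\arg\min_{1\le j\le p}\|U_k-c_jg_j\|_{(n)}^2 .$$

Set $\hat F^{(k+1)}=\hat F^{(k)}+\nu c_{\hat{\mathcal S}}\,g_{\hat{\mathcal S}}$.

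*Step* 3 (*repeat*). Replace $k$ by $k+1$ and return to Step 2.

Ties are broken by any fixed rule, and $c_j=0$ if $\|g_j\|_{(n)}=0$. This is the algorithm of [4], including shrinkage; the predictors are not standardized on the sample. We denote the accumulated coefficient vector by $\hat\beta^{(k)}$, so that $\hat F^{(k)}=\sum_j\hat\beta_j^{(k)}g_j$.

**3. Consistency with many predictors.** For each $n$, let $(X_i,Y_i)$, $i=1,\ldots,n$, be i.i.d. copies of a pair $(X,Y)$ satisfying

$$
\begin{gathered}
Y=f_n(X)+\varepsilon,\qquad f_n(x)=\sum_{j=1}^{p_n}\beta_{j,n}x^{(j)},\\
\mathbb E|X^{(j)}|^2=1,\qquad \mathbb E[\varepsilon X^{(j)}]=0,\qquad j=1,\ldots,p_n .
\end{gathered}
\tag{3.1}
$$

We assume that there are finite constants $B$, $M$ and $\sigma$, not depending on $n$, such that:

(A1) $\log p_n=o(n)$.

(A2) $\sum_j|\beta_{j,n}|\le B$.

(A3) $|X^{(j)}|\le M$ for all $j$.

(A4) $\mathbb E\varepsilon^2\le\sigma^2$.

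Put $r_n=\sqrt{\log(2p_n)/n}$, which tends to zero by (A1). Below, $\mathbb E_X$ denotes expectation over a new predictor vector $X$, with the data held fixed.

THEOREM 1. *Assume* (3.1) *and* (A1)–(A4), *and fix* $0<\nu\le1$. *For every sequence* $m_n\to\infty$ *with* $m_nr_n\to0$,

$$\mathbb E_X|\hat F^{(m_n)}(X)-f_n(X)|^2=O_P\Big(\frac1{\sqrt{\log m_n}}+m_nr_n\Big)=o_P(1),\qquad n\to\infty.$$

The proof is in Section 5. Admissible sequences always exist, for example $m_n=\lceil r_n^{-1/2}\rceil$.

REMARK 1. Theorem 1 contains Theorem 1 of [4]. There, (A2) and (A3) are the same as here, and $p_n=O(\exp(Cn^{1-\xi}))$ for some $0<\xi<1$, which implies (A1). The errors are centered, independent of the predictors, and have a finite moment of order $s>4/\xi$, which gives $\mathbb E[\varepsilon X^{(j)}]=0$ and (A4). The conclusion there is consistency for some sufficiently slow sequence $m_n\to\infty$, and the proof takes $m_n=o(\log n)$. Under the same assumptions, Theorem 1 allows every $m_n\to\infty$ with $m_n=o(n^{\xi/2})$.

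3.1. *Binary responses.* Since (3.1) allows the errors to depend on the predictors, the classification result of [4] also follows. Let $\hat C^{(m)}(x)=\mathbb I_{[\hat F^{(m)}(x)>1/2]}$, and let $L_{n,\mathrm{Bayes}}$ be the Bayes risk.

COROLLARY 1. *Let the data be i.i.d. with* $Y\in\{0,1\}$, $\mathbb E|X^{(j)}|^2=1$ *and* $\mathbb P[Y=1|X=x]=f_n(x)=\sum_j\beta_{j,n}x^{(j)}$. *Under* (A1)–(A3), *the conclusion of Theorem* 1 *holds and, for the same sequences* $m_n$,

$$\mathbb P_{X,Y}[\hat C^{(m_n)}(X)\ne Y]-L_{n,\mathrm{Bayes}}=o_P(1).$$

**4. Conclusions.** Consistency of $L_2$Boosting in high dimensions needs only two facts about the algorithm: the training error decreases by at least $\nu\gamma_k^2$ in step $k$, and one coefficient moves by an amount of order $\gamma_k$. The only probabilistic input is that sample second moments are uniformly close to their expectations. We have aimed at the shortest argument and do not claim that the rate in Theorem 1 is sharp.

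**5. Proofs.** We drop the index $n$ from $p_n$, $f_n$ and $\beta_{j,n}$, and write $\boldsymbol\varepsilon=\mathbf Y-f$ for the vector of errors. Define

$$D_m=\|U_m\|_{(n)}^2-\|\boldsymbol\varepsilon\|_{(n)}^2,\qquad K=\big(\|\beta\|_1^2+4\|\mathbf Y\|_{(n)}^2\big)^{1/2}.$$

Thus $D_m$ is the training error of $\hat F^{(m)}$ minus that of the true function $f$. It may be negative.

5.1. *The training error.* The first lemma is deterministic and assumes nothing about the errors.

LEMMA 1. *Suppose that* $1/2\le\|g_j\|_{(n)}\le2$ *for all* $j$. *Then:*

(i) $\|\beta-\hat\beta^{(m)}\|_1\le K\sqrt{m+1}$ *for all* $m\ge0$;

(ii) $D_m\le 2K^2/\sqrt{\nu\log(m+1)}$ *for all* $m\ge1$.

PROOF. Let $\gamma_k=\max_j|\langle U_k,g_j\rangle_{(n)}|/\|g_j\|_{(n)}$. By Pythagoras' identity, the predictor selected in Step 2 attains this maximum, and expanding the square gives

$$\|U_k\|_{(n)}^2-\|U_{k+1}\|_{(n)}^2=\nu(2-\nu)\gamma_k^2\ge\nu\gamma_k^2 .$$

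Hence $D_k$ is nonincreasing, and

$$\nu\sum_{k\ge0}\gamma_k^2\le\|\mathbf Y\|_{(n)}^2\le K^2/4. \tag{5.1}$$

Step $k$ changes one coefficient by $\nu\gamma_k/\|g_{\hat{\mathcal S}}\|_{(n)}\le2\nu\gamma_k$ in absolute value. The Cauchy–Schwarz inequality for $m+1$ terms and (5.1) therefore give (i):

$$\|\beta-\hat\beta^{(m)}\|_1\le\|\beta\|_1+\sum_{k<m}2\nu\gamma_k\le\sqrt{m+1}\,\Big(\|\beta\|_1^2+4\nu^2\sum_{k<m}\gamma_k^2\Big)^{1/2}\le K\sqrt{m+1}.$$

For (ii), substitute $\boldsymbol\varepsilon=U_k-(f-\hat F^{(k)})$ in $D_k$ and drop the term $-\|f-\hat F^{(k)}\|_{(n)}^2$. Since $|\langle U_k,g_j\rangle_{(n)}|\le2\gamma_k$ for every $j$, we obtain for $0\le k<m$

$$D_m\le D_k\le2\langle U_k,f-\hat F^{(k)}\rangle_{(n)}\le4\gamma_k\|\beta-\hat\beta^{(k)}\|_1\le4K\gamma_k\sqrt{k+1}.$$

We may assume $D_m>0$. Square, divide by $k+1$ and sum over $k<m$. By (5.1),

$$D_m^2\log(m+1)\le D_m^2\sum_{k<m}\frac1{k+1}\le16K^2\sum_{k<m}\gamma_k^2\le\frac{4K^4}{\nu}.\qquad\square$$

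5.2. *Sample second moments.* Let $\mathcal H$ be the family of the $N=p^2+p$ functions $X^{(j)}X^{(l)}$ and $\varepsilon X^{(j)}$ of $Z=(X,\varepsilon)$, and set

$$\zeta_n=\max_{h\in\mathcal H}\Big|n^{-1}\sum_{i=1}^n h(Z_i)-\mathbb Eh(Z)\Big|.$$

The next lemma is a standard maximal inequality (cf. [6]). We include its proof.

LEMMA 2. *Under* (A3) *and* (A4), $\mathbb E\zeta_n\le4M(M+\sigma)r_n$.

PROOF. Let $\eta_1,\ldots,\eta_n$ be independent uniform signs, independent of the data, and let $W=\max_h|n^{-1}\sum_i\eta_ih(Z_i)|$. Symmetrization gives $\mathbb E\zeta_n\le2\mathbb EW$: replace $\mathbb Eh$ by its average over an independent second sample using Jensen's inequality, multiply the symmetric differences by the $\eta_i$, and apply the triangle inequality.

Every $h\in\mathcal H$ satisfies $|h(Z)|\le H(Z):=M(M+|\varepsilon|)$. Put $v=n^{-2}\sum_iH(Z_i)^2$. Conditionally on the data, Jensen's inequality and $\cosh x\le e^{x^2/2}$ yield

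$$e^{t\mathbb E_\eta W}\le\mathbb E_\eta e^{tW}\le2Ne^{t^2v/2},\qquad t>0 .$$

Taking $t=\sqrt{2\log(2N)/v}$ gives $\mathbb E_\eta W\le\sqrt{2v\log(2N)}$. Finally, $2N\le(2p)^2$ and $\mathbb E\sqrt v\le\sqrt{\mathbb Ev}\le M(M+\sigma)/\sqrt n$. $\square$

5.3. *Proof of Theorem* 1. On the event $\{\zeta_n\le1/2\}$ we have $1/2\le\|g_j\|_{(n)}^2\le3/2$ for all $j$, so Lemma 1 applies. Let $m\ge1$ and $d=\beta-\hat\beta^{(m)}$. Since $U_m=\boldsymbol\varepsilon+\sum_jd_jg_j$,

$$D_m=\sum_{j,l}d_jd_l\langle g_j,g_l\rangle_{(n)}+2\sum_jd_j\langle\boldsymbol\varepsilon,g_j\rangle_{(n)} .$$

Keep $d$ fixed and replace each sample inner product by its expectation. By (3.1), the right-hand side becomes $\mathbb E_X|\hat F^{(m)}(X)-f(X)|^2$. It changes by at most $\zeta_n(\|d\|_1^2+2\|d\|_1)\le\zeta_n(\|d\|_1+1)^2$. Lemma 1 now shows that, on $\{\zeta_n\le1/2\}$ and for all $m\ge1$ simultaneously,

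$$\mathbb E_X|\hat F^{(m)}(X)-f(X)|^2\le\frac{2K^2}{\sqrt{\nu\log(m+1)}}+(K+1)^2(m+1)\zeta_n. \tag{5.2}$$

By Lemma 2 and Markov's inequality, $\zeta_n=O_P(r_n)$, so the event has probability tending to one. Also $K=O_P(1)$, because $\mathbb EK^2\le B^2+4\mathbb EY^2\le B^2+4(B+\sigma)^2$. Setting $m=m_n$ in (5.2) completes the proof. $\square$

5.4. *Proof of Corollary* 1. The error $\varepsilon=Y-f(X)$ satisfies $\mathbb E[\varepsilon|X]=0$ and $|\varepsilon|\le1$, so Theorem 1 applies. The excess misclassification risk is the integral of $|2f-1|$ over the set where $\hat C^{(m_n)}$ differs from the Bayes rule $\mathbb I_{[f>1/2]}$. On that set $|2f-1|\le2|\hat F^{(m_n)}-f|$. The excess risk is thus at most $2(\mathbb E_X|\hat F^{(m_n)}(X)-f(X)|^2)^{1/2}=o_P(1)$. $\square$
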